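\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\NTP}{\textup{NTP}$_2$}
\newcommand{\TP}{\textup{TP}$_2$}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}
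\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Geometric fields, dividing, and canonical topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fornasiero, Kaplan, and Matthews proved that a simple geometric theory of fields has SU-rank~1. We extend their theorem to \NTP{} theories. Every \NTP{} geometric field carries a canonical ring topology with a basis of definable sets. Either this topology is indiscrete and the theory has SU-rank~1, or it is a nondiscrete Hausdorff field topology. In the second case, a definable set that is dense in a nonempty definable open set does not fork over any model defining that open set. If the theory is moreover strong, then the topology is definable, it refines a definable V-topology, and every infinite definable subset of the field is somewhere dense.
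\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Minimality beyond simplicity}
Let $T$ be a complete theory of infinite fields, of any characteristic and possibly with extra structure, and let $\K$ be a monster model. One calls $T$ a \textbf{geometric theory of fields} if $\acl$ has the exchange property. Such a theory eliminates $\exists^\infty$; see~\cite{JY23} or~\cite[Section~2]{FKM26}. Fornasiero, Kaplan, and Matthews~\cite[Theorem~A]{FKM26} show that a geometric theory of fields is strongly minimal if it is stable, has SU-rank~1 if it is simple, and is surgical if it is rosy.

Many geometric fields are \NTP{} but not simple. Examples are real closed fields, algebraically closed valued fields, ultraproducts of $p$-adic fields~\cite{Ch14}, and formally real bounded pseudo real closed fields~\cite{Mo17}. Each has a field topology whose small open sets divide. We show that such a topology is the only obstruction to SU-rank~1, and that a local form of the rank~1 conclusion survives in its presence.

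The topology is explicit. For an infinite definable set $X\subseteq\K$, put
\[
X\ominus X\coloneqq\{c: X\cap(X+c)\text{ is infinite}\},\qquad
U_X\coloneqq (X\ominus X)+(X\ominus X),\qquad
W_X\coloneqq U_X+U_XU_X .
\]
Here and below, $A+B$ and $AB$ denote the sets of pairwise sums and pairwise products.

\begin{thmA}[Theorems~\ref{thm:topology},~\ref{thm:dividing}, and~\ref{thm:dichotomy}]\label{thmA}
Let $T$ be an \NTP{} geometric theory of fields.
\begin{enumerate}
\item The sets $W_X$ form a basis of open neighborhoods of $0$ for a ring topology $\tau$ on $\K$. It is the finest nondiscrete ring topology with a basis of definable sets.
\item Let $M\preceq\K$ be small and let $W$ be a nonempty $M$-definable open set. If a definable set $D\subseteq \K$ has infinite intersection with every nonempty $M$-definable open subset of $W$, then $D$ does not fork over $M$.
\item Either $\tau$ is indiscrete and $T$ is supersimple of SU-rank~1, or $\tau$ is a Hausdorff field topology and $T$ is not simple.
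\end{enumerate}
\end{thmA}

For simple $T$, this recovers~\cite[Theorem~A(2)]{FKM26}, which is not used in the proof.

\subsection*{Strong theories}
A ring topology is \textbf{definable} if a single definable family is a neighborhood basis at~$0$.

\begin{thmA}[Theorems~\ref{thm:bounded},~\ref{thm:dense}, and~\ref{thm:V}]\label{thmB}
Let $T$ be a strong geometric theory of fields which is not supersimple of SU-rank~1.
\begin{enumerate}
\item The topology $\tau$ is definable: the nonzero multiples of one set $W_X$ form a neighborhood basis at $0$.
\item Every infinite definable subset of $\K$ is somewhere dense. An indiscernible sequence of definable subsets of $\K$ has infinite intersection if and only if its members are dense in a common nonempty open set.
\item There is a nontrivial valuation on $\K$ whose topology is definable and coarser than $\tau$. In particular, $\K$ has a definable V-topology.
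\end{enumerate}
\end{thmA}

Part (1) fails for general \NTP{} theories (Remark~\ref{rem:example}). We do not settle whether (3) holds for them.

\subsection*{Earlier work}
Kaplan, Matthews, and Walsberg~\cite{KMW26} carry the tree constructions of~\cite{FKM26} over to large fields, still assuming stability, simplicity, or rosiness. As in those two papers, we build our patterns out of affine images of definable sets.

The sets $X\ominus X$, the associated additive and multiplicative infinitesimals, and the use of heirs to study them are due to Johnson. He obtained canonical topologies and definable V-topologies for unstable fields of dp-rank~1 and of finite dp-rank~\cite{Jo18,Jo19,Jo20}. His arguments rely on NIP. Without NIP, the sets $X\ominus X$ need not generate a ring topology: in a pseudofinite field of characteristic $p$, one can take $X$ to be an additive subgroup of index $p$.

We replace NIP by a stabilizer argument in the tradition of Hrushovski~\cite{Hr12} and Montenegro, Onshuus, and Simon~\cite{MOS20}, based on the Kim's lemma of Chernikov and Kaplan~\cite{CK12}. No translation-invariant ideal is assumed. Products are then controlled by Lemma~\ref{lem:neumann}, an analogue of Neumann's theorem on groups with boundedly finite conjugacy classes~\cite{Ne54}. Theorem~\ref{thmB}(2) is modeled on Montenegro's density theorem for bounded pseudo real closed fields~\cite{Mo17}. Proposition~\ref{prop:field} and Theorem~\ref{thm:bounded} are counterparts of Johnson's results that a definable ring topology on an NIP field is a locally bounded field topology~\cite{Jo25}.

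\section{Preliminaries}
Throughout, $T$ is a geometric theory of fields, $M$ and $N$ are small elementary substructures of $\K$, and ``definable'' allows parameters.

\subsection{Patterns and forking}
A \textbf{path} through an array of sets is an intersection of one entry from each row. The theory $T$ has \textbf{TP$_2$} if, for some definable family $\cD$ and some $k$, there are arbitrarily large finite square arrays from $\cD$ with $k$-inconsistent rows and nonempty paths. Otherwise it is \textbf{NTP$_2$}. It is \textbf{strong} if such arrays do not exist even when row $n$ may use its own family $\cD_n$ and its own bound $k_n$, both independent of the size of the array. Strong theories are \NTP; see~\cite{Ch14} for background.

\begin{remark}\label{rem:almost}
To obtain \TP, it suffices to find arrays with infinite paths in which any $k$ entries of a row have at most $\ell$ common points, for fixed $k,\ell$. Indeed, replace each entry by its set of $(\ell+1)$-tuples of distinct elements.
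\end{remark}

\begin{lemma}\label{lem:TP2}
Let $\cZ$ be a nonempty collection of infinite subsets of $\K$, let $\cD$ be a definable family, and fix $k,\ell$. Suppose that for all $Z_1,\dots,Z_r\in\cZ$ and all $w$ there are $D_1,\dots,D_w\in\cD$, any $k$ of which have at most $\ell$ common points, such that each $D_i\cap Z_j$ contains a member of $\cZ$. Then $T$ has \TP.
\end{lemma}
\begin{proof}
Add rows of length $w$ one at a time. At each step, apply the hypothesis to members of $\cZ$ chosen inside the finitely many paths built so far. Conclude by Remark~\ref{rem:almost}.
\end{proof}

Write $a\ind_M b$ if $\tp(a/Mb)$ does not fork over $M$. This relation need not be symmetric. In any theory it satisfies \textbf{left transitivity}: if $a\ind_M b$ and $a'\ind_M (a,b)$, then $(a,a')\ind_M b$.

\begin{fact}[{\cite[Theorem~1.1 and Section~3]{CK12}}]\label{fact:CK}
Suppose that $T$ is \NTP. A formula forks over $M$ if and only if it divides over $M$. For each tuple $b$, there is an $M$-indiscernible sequence $(b_i)_{i<\omega}$ of realizations of $\tp(b/M)$ such that:
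\begin{enumerate}
\item $b_i\ind_M b_{<i}$ and $b_{<i}\ind_M b_i$ for all $i$;
\item if $\varphi(x,y)$ is over $M$ and $\varphi(x,b)$ forks over $M$, then $\{\varphi(x,b_i):i<\omega\}$ is inconsistent.
\end{enumerate}
\end{fact}

Any Morley sequence of a strictly invariant global extension of $\tp(b/M)$ has these properties.

\subsection{Infinitesimals}
Let $G$ be the additive or the multiplicative group of $\K$, written multiplicatively. For infinite definable $X,Y\subseteq G$, put
\[
(X:Y)\coloneqq\{g\in G: X\cap gY\text{ is infinite}\}.
\]
These sets are uniformly definable, since $T$ eliminates $\exists^\infty$. In the additive group we write $X\ominus Y$.

\begin{lemma}\label{lem:difference}
The set $(X:Y)$ is infinite. If $g\in (X:Y)$ and $Z=X\cap gY$, then
\[
(Z:Z)\subseteq (X:X)\cap(Y:Y),\qquad g(Z:Z)\subseteq (X:Y).
\]
\end{lemma}
\begin{proof}
Let $X,Y$ be defined over $A$, take $(x,y)\in X\times Y$ of $\acl$-rank $2$ over $A$, and put $g=xy^{-1}$. Then $(x,g)$ also has rank $2$. Thus $x\notin\acl(Ag)$, which gives $g\in(X:Y)$, and $g\notin\acl(A)$, which shows that $(X:Y)$ is infinite. The inclusions follow from $Z\subseteq X$ and $Z\subseteq gY$.
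\end{proof}

The set of \textbf{$M$-infinitesimals} of $G$ is
\[
J^G_M\coloneqq\bigcap\{(X:X): X\subseteq G\text{ infinite and $M$-definable}\}.
\]
This intersection is directed by Lemma~\ref{lem:difference}. So $J^G_M$ is an infinite type-definable set. It contains the identity and is closed under inverses.

\begin{lemma}\label{lem:heir}
Let $M\preceq N$. Then $J^G_N\subseteq J^G_M$, and each finite tuple from $J^G_M$ is conjugate over $M$ to a tuple from $J^G_N$.
\end{lemma}
\begin{proof}
The inclusion is clear. For the second claim, realize an heir over $N$ of the type of the tuple over $M$. If a coordinate $g$ of the realization had $X\cap gX$ finite for some infinite $N$-definable $X$, then the heir property would give such an $X$ defined over $M$.
\end{proof}

\section{The group generated by the infinitesimals}
From now on, $T$ is \NTP. Let $X$ be infinite and $M$-definable. A definable set $D$ is \textbf{$M$-wide in $X$} if $D\cap Z$ is infinite for every infinite $M$-definable $Z\subseteq X$. For example, if $X\subseteq G$ and $g\in J^G_M$, then $gX$ is $M$-wide in $X$.

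\begin{lemma}\label{lem:wide}
Let $(D_i)_{i<\omega}$ be uniformly definable sets, each $M$-wide in $X$. Then $D_i\cap D_j$ is infinite for some $i\neq j$.
\end{lemma}
\begin{proof}
Otherwise the pairwise intersections have size at most some $\ell$. Let $\cZ$ consist of the infinite $M$-definable subsets of $X$, and let $Z_1,\dots,Z_r\in\cZ$ and $w$ be given. The sets $D_1,\dots,D_w$ meet each $Z_j$ in an infinite set and meet one another in at most $\ell$ points. This is a first-order condition over $M$ on their parameters, so it is also satisfied by parameters from $M$. Lemma~\ref{lem:TP2} now gives \TP.
\end{proof}

The next proof follows the usual argument for stable relations; compare~\cite[Section~2]{Hr12}.

\begin{lemma}\label{lem:independent}
Let $D_a$ and $E_b$ be definable over $Ma$ and $Mb$ respectively, and $M$-wide in $X$. If $a\ind_M b$, then $D_a\cap E_b$ is infinite.
\end{lemma}
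\begin{proof}
Suppose that it is finite. Let $q\supseteq\tp(b/M)$ be a global type finitely satisfiable in $M$. Recursively choose $a_i\equiv_M a$ with $(a_i,b_j)\equiv_M(a,b)$ for all $j<i$, and then $b_i\models q|_{Ma_{\leq i}b_{<i}}$. The choice of $a_i$ is possible because $\tp(a/Mb)$ does not divide over $M$ and $b_{<i}$ begins a Morley sequence of $q$.

The sets $C_i\coloneqq D_{a_i}\cap E_{b_i}$ have pairwise finite intersections. By Lemma~\ref{lem:wide}, some $C_i\cap Z$ is finite, where $Z\subseteq X$ is infinite and $M$-definable. Since $E_{b_i}\cap Z$ is infinite, finite satisfiability gives $b'$ in $M$ with $E_{b'}\cap Z$ infinite and $D_{a_i}\cap E_{b'}\cap Z$ finite. But $D_{a_i}$ is $M$-wide in $X$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:translate}
Let $g\in J^G_M$ and $g\ind_M b$. If $D\subseteq G$ is $Mb$-definable and $M$-wide in $X\subseteq G$, then $gD$ is $M$-wide in $X$. In particular, if $g,h\in J^G_M$ and $g\ind_M h$, then $gh\in J^G_M$.
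\end{corollary}
\begin{proof}
For infinite $M$-definable $Z\subseteq X$, both $g^{-1}Z$ and $D$ are $M$-wide in $Z$. Hence $Z\cap gD$ is infinite by Lemma~\ref{lem:independent}. For the second claim, take $D=hX$ with $X$ arbitrary.
\end{proof}

\begin{proposition}\label{prop:group}
Write $J=J^G_M$ and $I=JJ$.
\begin{enumerate}
\item $I$ is a subgroup of $G$.
\item For each $g\in I$ and each finite tuple $b$, there is $a\in J$ with $ag\in J$, $a\ind_M b$, and $ag\ind_M b$.
\item Every finite subset of $I$ has a translate contained in $J$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $H$ be the set of $g\in G$ for which the conclusion of (2) holds for all $b$. Then $H=H^{-1}\subseteq I$. For (1) and (2), it suffices to show that $HH\subseteq H$ and $J\subseteq H$.

Let $g,g'\in H$ and let $b$ be given. Choose $a$ for $g$ and $b$, and then $a'$ for $g'$ and the tuple $(a,g,b)$. The products $aa'$ and $(ag)(a'g')$ lie in $J$ by Corollary~\ref{cor:translate}. By left transitivity, $aa'\ind_M b$ and $aa'gg'\ind_M b$. Thus $gg'\in H$.

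Now let $g\in J$ and let $b$ be given. We may assume that $g$ is a coordinate of $b$. The set
\[
S\coloneqq\{a\in J: a\ind_M b\}
\]
is type-definable over $Mb$, and $Sg\subseteq J$ by Corollary~\ref{cor:translate}. Suppose that no $a\in S$ satisfies $ag\ind_M b$. By compactness, a single formula $\varphi(x,b)$ that forks over $M$ holds on all of $Sg$.

Take $(b_i)$ as in Fact~\ref{fact:CK} and $k\geq2$ with $\{\varphi(x,b_i):i<k\}$ inconsistent. Let $g_i$ be the coordinate of $b_i$ corresponding to $g$. For $i<k$, put $a_i\coloneqq\prod_{j<k,\,j\neq i}g_j$. Repeated use of Corollary~\ref{cor:translate} gives $a_i\in J$. Starting from $b_{<i}\ind_M b_i$ and adjoining $b_{i+1},\dots,b_{k-1}$ by left transitivity, we get $a_i\ind_M b_i$. Since $b_i\equiv_M b$, it follows that $\varphi(a_ig_i,b_i)$ holds. But $a_ig_i=g_0\cdots g_{k-1}$ does not depend on $i$, a contradiction.

For (3), let $g_1,\dots,g_n\in I$. Using (2), successively choose $a_i$ for $g_i$ and the tuple $(g_1,\dots,g_n,a_{<i})$, and put $a=a_1\cdots a_n$. Then $ag_i=a_1\cdots(a_ig_i)\cdots a_n$ lies in $J$ by repeated use of Corollary~\ref{cor:translate}.
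\end{proof}

\section{The canonical topology}
Write $J_M$ and $J^\times_M$ for the additive and multiplicative infinitesimals, and put $I_M\coloneqq J_M+J_M$. The set $J_M$ is invariant under multiplication by $M^\times$, so $I_M$ is an $M$-vector space by Proposition~\ref{prop:group}. By compactness, it is the directed intersection of the symmetric sets $U_X$, for $X$ infinite and $M$-definable. In particular, for each such $X$ there is such a $Y$ with $U_Y+U_Y\subseteq U_X$.

We will use two auxiliary translation-invariant topologies. Let $\tau_1$ have the sets $X\ominus X$ as a neighborhood basis at $0$, and let $\tau_2$ have the sets $U_X$ as a neighborhood basis at $0$. By Lemma~\ref{lem:difference}, every set $X\ominus Y$ is $\tau_1$-open and nonempty $\tau_1$-open sets are infinite. If $A,B$ are nonempty, definable, and $\tau_1$-open, then $A\ominus B=A-B$, and this set is $\tau_2$-open. In particular, $U_X$ is $\tau_2$-open.

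\subsection{Products of infinitesimals}
\begin{lemma}\label{lem:precompact}
For each infinite $M$-definable $X$ there is $n$ such that, for all $r,s_1,\dots,s_n\in I_M$, we have $r(s_i-s_j)\in U_X$ for some $i\neq j$.
\end{lemma}
\begin{proof}
Call $S\subseteq \K$ \emph{precompact} if, for each infinite $M$-definable $X$, every infinite sequence in $S$ has two terms whose difference lies in $U_X$. By Ramsey's theorem, sums and differences of precompact sets are precompact. By compactness, it suffices to show that $rI_M$ is precompact for each $r\in I_M$.

We first show that $uI_M$ is precompact for $u\in J^\times_M$. Fix $X$, which we may assume omits $0$. The set $D\coloneqq u^{-1}X$ is $M$-wide in $X$. Let $S\coloneqq\{a\in J_M:a\ind_M u\}$. By the additive case of Corollary~\ref{cor:translate}, $D+a$ is $M$-wide in $X$ for every $a\in S$. Given a sequence $(a_i)$ in $S$, Lemma~\ref{lem:wide} yields $i\neq j$ with $(D+a_i)\cap(D+a_j)$ infinite. This says that $u(a_i-a_j)\in X\ominus X$. So $uS$ is precompact. Since $I_M\subseteq S-S$ by Proposition~\ref{prop:group}(2), so is $uI_M$.

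If $Y\supseteq J_M^\times$ is $M$-definable, then $Y$ is infinite, so $J_M\subseteq Y-Y$. By compactness, $J_M\subseteq J_M^\times-J_M^\times$. Thus each $r\in I_M$ has the form $u_1-u_2+u_3-u_4$ with $u_i\in J^\times_M$, and $rI_M$ is precompact.
\end{proof}

\begin{lemma}\label{lem:neumann}
For each infinite $M$-definable $X$, we have $I_MI_M\subseteq M+U_X$.
\end{lemma}
\begin{proof}
Let $r,s\in I_M$. Take an $M$-indiscernible sequence $(r_i,s_i)_{i\in\mathbb Z}$ with $(r_0,s_0)=(r,s)$ and with $\tp(r_1,s_1/M,r,s)$ finitely satisfiable in $M$. In this proof, $\sim$ denotes congruence modulo $I_M$. By Lemma~\ref{lem:precompact} and indiscernibility,
\begin{equation}\label{eq:side}
r_is_j\sim r_{i'}s_j\quad\text{and}\quad r_js_i\sim r_js_{i'}\qquad\text{whenever $i,i'<j$ or $i,i'>j$.}
\end{equation}
Hence all products $r_is_j$ with $i>j$ are congruent to one element $c$.

Choose an infinite $M$-definable $Y$ with $U_Y+U_Y\subseteq U_X$, and let $n$ be given by Lemma~\ref{lem:precompact} for $Y$. Put $\rho\coloneqq\sum_{i<n}(r_{2i}-r_{2i+1})\in I_M$. By~\eqref{eq:side},
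\[
\rho s_{2j}\sim (r_{2j}-r_{2j+1})s_{2j}\sim r_{2j}s_{2j}-c\qquad(j<n).
\]
For some distinct $j,j'<n$ we have $\rho(s_{2j}-s_{2j'})\in U_Y$, and so $r_{2j}s_{2j}-r_{2j'}s_{2j'}\in U_X$. Indiscernibility gives $rs-r_1s_1\in U_X$, and finite satisfiability gives $rs\in M+U_X$.
\end{proof}

Put $P_M\coloneqq I_M+I_MI_M$. By compactness, this is the directed intersection of the sets $W_X$, for $X$ infinite and $M$-definable. By Lemma~\ref{lem:neumann},
\begin{equation}\label{eq:near}
P_M\subseteq M+U_X\quad\text{for every such $X$.}
\end{equation}

\begin{proposition}\label{prop:ring}
$P_M$ is an $M$-vector space and is closed under multiplication.
\end{proposition}
\begin{proof}
Clearly $MP_M\subseteq P_M$. For closure under addition, let $r,s,r',s'\in I_M$. We must show that $rs+r's'\in P_M$. Take $N\succeq M$ containing $r,s$. By Lemma~\ref{lem:heir}, there are $r'',s''\in I_N$ with $(r'',s'')\equiv_M(r',s')$. For each infinite $M$-definable $X$, the products $r's'$ and $r''s''$ lie in a common set $m+U_X$ with $m\in M$, by Lemma~\ref{lem:neumann}. Hence $r's'-r''s''\in I_M$. Also $rs''+r''s\in I_N\subseteq I_M$, since $I_N$ is an $N$-vector space. Therefore
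\[
rs+r's'\in (r+r'')(s+s'')+I_M\subseteq P_M .
\]

Next let $p\in P_M$ and $s\in I_M$. By~\eqref{eq:near}, $ps\in I_M+U_Xs$ for all infinite $M$-definable $X$. Compactness gives $ps\in I_M+I_Ms$. Thus $P_MI_M\subseteq P_M$, and so $P_MP_M\subseteq P_MI_M+P_MI_MI_M\subseteq P_M$.
\end{proof}

\begin{thm}\label{thm:topology}
The sets $W_X$ form a basis of open neighborhoods of $0$ for a ring topology $\tau\subseteq\tau_2$. It is the finest nondiscrete ring topology on $\K$ with a basis of definable sets. For each $X$, finitely many translates of $U_X$ cover some $W_Y$.
\end{thm}
\begin{proof}
The sets $W_X$ are infinite and form a directed family. Given $X$ and $c\in \K$, take $M$ containing $c$ and defining $X$. By Proposition~\ref{prop:ring} and compactness, there is $Y$ such that $W_Y-W_Y$, $W_YW_Y$, and $cW_Y$ are contained in $W_X$. So we obtain a nondiscrete ring topology $\tau\subseteq \tau_2$. The covering statement follows from~\eqref{eq:near} and compactness.

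To see that $W_X$ is open, let $u,x,y\in U_X$ and take $N$ containing them and defining $X$. As $U_X$ is $\tau_2$-open, it contains $u+I_N$, $x+I_N$, and $y+I_N$. For $e,r,s\in I_N$ we get
\[
(u+xy)+(e+rs)=(u+e-xs-ry)+(x+r)(y+s)\in W_X .
\]
So $W_X$ contains $u+xy+P_N$, and by compactness it is a neighborhood of $u+xy$.

Finally, let $U$ be a neighborhood of $0$ in another nondiscrete ring topology with a basis of definable sets. Any sufficiently small definable neighborhood $X$ of $0$ in that topology is infinite and satisfies $W_X\subseteq U$, since $X\ominus X\subseteq X-X$.
\end{proof}

We call $\tau$ the \textbf{canonical topology}. Unqualified topological terms now refer to $\tau$. The closure of $\{0\}$ is an ideal, so $\tau$ is either indiscrete or Hausdorff. A finite union of nowhere dense sets is nowhere dense, so the covering statement shows that every nonempty $\tau_2$-open set is somewhere dense. Note also that a nonempty $M$-definable open set meets $M$, and contains $m+P_M$ for each of its points $m\in M$.

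\subsection{The Hausdorff case}
We need a topological version of Lemma~\ref{lem:wide}, valid whether or not $\tau$ is Hausdorff.

\begin{lemma}\label{lem:openwide}
Let $W$ be a nonempty $M$-definable open set, let $\cD$ be a definable family, and fix $k$. There is a finite bound on the length of $k$-inconsistent sequences of sets $D\in\cD$ whose interior meets every nonempty $M$-definable open subset of $W$.
\end{lemma}
\begin{proof}
Otherwise, argue as in Lemma~\ref{lem:wide}, with $\cZ$ the collection of nonempty $M$-definable open subsets of $W$. Each $D_i\cap Z_j$ contains a translate of some $W_X$, and the parameters of these translates can be moved into $M$ together with those of the $D_i$.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $U$ be an $M$-definable neighborhood of $0$. There is an $M$-definable open neighborhood $V$ of $0$ with the following property: for each $w$, there are $\lambda_1,\dots,\lambda_w\in M^\times$ such that the sets $\lambda_iy+V$ are pairwise disjoint whenever $y\notin U$.
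\end{lemma}
\begin{proof}
Choose $V$ with $V(V-V)\subseteq U$. Take distinct $a_1,\dots,a_w\in M^\times$ and $c\in M^\times$ with $c/(a_i-a_j)\in V$ for all $i\neq j$. Put $\lambda_i=a_i/c$. If $(\lambda_i-\lambda_j)y\in V-V$ with $i\neq j$, then $y\in V(V-V)\subseteq U$.
\end{proof}

\begin{proposition}\label{prop:field}
If $\tau$ is Hausdorff, then it is a field topology and $T$ is not simple.
\end{proposition}
\begin{proof}
By compactness, inversion is continuous once each $1+P_M$ is closed under inverses. Let $x\in P_M$. Since $P_M\cap M=\{0\}$, we have $x\neq-1$. Put $y=x/(1+x)$, so that $(1+x)^{-1}=1-y$. Suppose that $y\notin U$ for some $M$-definable neighborhood $U$ of $0$. With $V$ and $\lambda_1,\dots,\lambda_w$ from Lemma~\ref{lem:separate}, the open sets
\[
(1+x)(\lambda_iy+V)=\lambda_ix+(1+x)V
\]
are pairwise disjoint. For $m\in V\cap M$, the $i$th set contains $m+(\lambda_i+m)x\in m+P_M$. So each of them meets every nonempty $M$-definable open subset of $V$. As $w$ is arbitrary, this contradicts Lemma~\ref{lem:openwide}. Hence $y\in P_M$.

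Now apply Lemma~\ref{lem:separate} to a neighborhood $U$ with $1\notin U$. Any nonempty open set contains $a+c\lambda_1,\dots,a+c\lambda_w$ for some $a$ and some $c\neq0$. It therefore meets each of the pairwise disjoint open sets $a+c\lambda_i+cV$. Iterating, we see that the affine images of $V$ have the tree property.
\end{proof}

\section{Dividing}
Let $W$ be a nonempty $M$-definable open set. A definable set is \textbf{$M$-spread over $W$} if it has infinite intersection with every nonempty $M$-definable open subset of $W$. It suffices to test translates of the sets $W_X$. This is a type-definable condition over $M$ on the parameters of the set. A sequence of sets is \textbf{$M$-indiscernible} if it has the form $(\varphi(\K,b_i))_{i<\omega}$ with $(b_i)$ indiscernible over $M$.

Let $\cC_0$ be the class of infinite definable subsets of $\K$. For $e=1,2$, let $\cC_e$ be the class of nonempty definable $\tau_e$-open sets. Each class contains the nonempty definable open sets and is closed under translations, automorphisms, and those finite intersections which are infinite. We observed in the previous section that
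\begin{equation}\label{eq:up}
A,B\in\cC_e\implies A\ominus B\in\cC_{e+1}\qquad(e=0,1).
\end{equation}
We prove the following statement by downward induction on $e$.
\begin{enumerate}
\item[$(\ast_e)$] For all $M$ and $W$, if $(D_i)$ is an $M$-indiscernible sequence from $\cC_e$ of sets $M$-spread over $W$, then every finite intersection of the $D_i$ is infinite.
\end{enumerate}
If $(\ast_e)$ holds, then these finite intersections are again $M$-spread over $W$. To see this, apply $(\ast_e)$ to $(D_i\cap W_1)$ for each nonempty $M$-definable open $W_1\subseteq W$.

\begin{lemma}\label{lem:base}
$(\ast_2)$ holds.
\end{lemma}
\begin{proof}
Let $D_i=\varphi(\K,b_i)$ be a counterexample. Finite $\tau_2$-open sets are empty, so $(D_i)$ is $k$-inconsistent for some $k$. Each $d\in D_0$ satisfies $d+U_X+U_X+U_X\subseteq D_0$ for some $X$. By Theorem~\ref{thm:topology} and compactness, there are $n$ and a $\emptyset$-definable family $\cU$ of sets of the form $U_X$ such that:
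\begin{itemize}
\item for each $U\in\cU$, some $W_Y$ is covered by $n$ translates of $U$;
\item for each $d\in D_0$, there is $U\in \cU$ with $d+U+U+U\subseteq D_0$.
\end{itemize}
The second property holds for every $D_i$, by indiscernibility. Put
\[
F_i\coloneqq\bigcup\{\cl(d+U): d\in\K,\ U\in\cU,\ d+U+U+U\subseteq D_i\}.
\]
Membership in $\cl(d+U)$ is expressed by a small conjunction of formulas. By saturation, $F_i=\Phi(\K,b_i)$ for a partial type $\Phi$ that does not depend on $i$.

We claim that $(F_i)$ is $nk$-inconsistent. Suppose that $c\in F_i$ for all $i<nk$, with witnesses $d_i$ and $U_i$. Take $N$ over which all these data are defined. The abelian group $P_N$ carries a translation-invariant finitely additive probability measure $\mu$ on all its subsets. As $n$ translates of $U_i$ cover $P_N$, one of them meets $P_N$ in a set of measure at least $1/n$. Subtracting an element of that set gives $\mu((U_i+U_i)\cap P_N)\geq1/n$. By saturation there is $p_i\in P_N$ with $c+p_i\in d_i+U_i$, so that $D_i-c\supseteq p_i+U_i+U_i$. Thus the $nk$ sets $(D_i-c)\cap P_N$ each have measure at least $1/n$, although no point lies in $k$ of them. This is impossible, proving the claim.

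By compactness and indiscernibility, the $F_i$ are contained in uniformly definable sets forming an $nk$-inconsistent sequence. Let $W_1\subseteq W$ be nonempty, open, and $M$-definable. Choose $d\in D_i\cap W_1$ and $U\in\cU$ with $d+U+U+U\subseteq D_i$. The nonempty $\tau_2$-open set $(d+U)\cap W_1$ is somewhere dense, so the interior of $F_i$ meets $W_1$. This contradicts Lemma~\ref{lem:openwide}.
\end{proof}

\begin{lemma}\label{lem:step}
For $e=0,1$, the statement $(\ast_{e+1})$ implies $(\ast_e)$.
\end{lemma}
\begin{proof}
Let $(D_i)$ be a counterexample to $(\ast_e)$, so that any $k$ of its members have at most $\ell$ common points, for some $k,\ell$. After a translation over $M$, we may assume $0\in W$. Choose an $M$-definable open neighborhood $W'$ of $0$ with $W'-W'\subseteq W$.

By induction on $n$, we build arrays $(A_{\alpha,i})_{\alpha<n,\,i<\omega}$ of translates of $M$-conjugates of $D_0$ such that any $k$ entries of a row have at most $\ell$ common points, and such that
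\[
A_\eta\coloneqq W'\cap\bigcap_{\alpha<n}A_{\alpha,\eta(\alpha)}
\]
is infinite for every $\eta\in\omega^n$. By Remark~\ref{rem:almost}, this contradicts \NTP. The case $n=0$ is trivial.

Suppose that an array with $n$ rows is given and is defined over $N\succeq M$. Replace the parameters of $(D_i)$ by a realization of an heir over $N$ of their type over $M$. Then each $D_i$ is $N$-spread over $W$. By~\eqref{eq:up}, the set $E_{\eta,i}\coloneqq A_\eta\ominus D_i$ belongs to $\cC_{e+1}$. We claim that it is $M$-spread over $W'$.

Let $W_1\subseteq W'$ be nonempty, open, and $M$-definable. Choose $c\in W_1\cap M$ and $M$-definable open neighborhoods $V,V'$ of $0$ with $c+V-V\subseteq W_1$ and $V'-V'\subseteq V$. By Lemma~\ref{lem:difference}, some translate of $V'$ has infinite intersection with $A_\eta$. So there is $a\in A_\eta\cap N$ such that $A\coloneqq A_\eta\cap(a+V)$ is infinite. Since $a-c\in W\cap N$, the set $B\coloneqq D_i\cap(a-c+V)$ is infinite as well. Then $A\ominus B$ is an infinite subset of $E_{\eta,i}\cap W_1$, proving the claim.

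By Ramsey's theorem and compactness, we may assume that the $n$ rows and the sequence $(D_i)$ are mutually indiscernible over $M$. This preserves the requirements on the array, the bound on intersections of the $D_i$, and the claim, since all of these are type-definable over $M$.

Fix $w$. Apply $(\ast_{e+1})$ to each of the indices $\eta(0),\dots,\eta(n-1),i$ in turn, intersecting over the values below $w$. At each stage the resulting sets are in $\cC_{e+1}$, are $M$-spread over $W'$, and are $M$-indiscernible in the next index. Hence $\bigcap_{\eta\in w^n,\,i<w}E_{\eta,i}\neq\emptyset$. By saturation, some $t$ lies in every $E_{\eta,i}$. Now $(D_i+t)_{i<\omega}$ is the required new row.
\end{proof}

\begin{thm}\label{thm:dividing}
$(\ast_0)$ holds. In particular, a definable set that is $M$-spread over a nonempty $M$-definable open set does not fork over $M$.
\end{thm}
\begin{proof}
Combine Lemmas~\ref{lem:base} and~\ref{lem:step} with Fact~\ref{fact:CK}.
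\end{proof}

\begin{thm}\label{thm:dichotomy}
Either $\tau$ is indiscrete and $T$ is supersimple of SU-rank~1, or $\tau$ is a Hausdorff field topology and $T$ is not simple.
\end{thm}
\begin{proof}
The Hausdorff case is Proposition~\ref{prop:field}. If $\tau$ is indiscrete, then every infinite definable subset of $\K$ is $M$-spread over $\K$, for every $M$. Each indiscernible sequence is indiscernible over some model, so by $(\ast_0)$ no infinite definable subset of $\K$ divides over any set. Thus every forking extension of a $1$-type is algebraic, and $T$ is supersimple of SU-rank~1.
\end{proof}

\section{Strong geometric fields}
In this section, $T$ is strong and $\tau$ is Hausdorff. A \textbf{multiple} of a set $U$ is a set $cU$ with $c\in\K^\times$.

\subsection{The topology is definable}
\begin{thm}\label{thm:bounded}
There is a set $V=W_X$ whose multiples form a neighborhood basis at $0$.
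\end{thm}
\begin{proof}
It suffices to find a neighborhood $U$ of $0$ such that the finite intersections of multiples of $U$ form a basis at $0$. Indeed, take $V=W_X$ with $VV\subseteq U$. Any nonzero $\lambda\in c_1V\cap\dots\cap c_rV$ then satisfies $\lambda V\subseteq c_1U\cap\dots\cap c_rU$.

Suppose that there is no such $U$. Choose definable neighborhoods $U_0,V_0,U_1,V_1,\dots$ of $0$ as follows. Given $U_n$, take a definable neighborhood $U_n'$ of $0$ that contains no finite intersection of multiples of $U_n$. Let $V_n$ be given by Lemma~\ref{lem:separate} for $U'_n$, and choose $U_{n+1}$ with $U_{n+1}+U_{n+1}+U_{n+1}\subseteq U_n\cap V_n$.

Fix $d$. For $n<d$, we recursively choose $\mu_n\in\K^\times$ and elements $c_{n,i}$ for $i<d$. First choose $\mu_n$ so that $\mu_nU_{n+1}$ contains the finitely many sums $\sum_{m<n}c_{m,\eta(m)}$. Put $E\coloneqq U_n\cap\bigcap_{m<n}\mu_mU_n$, and take scalars $\lambda_i$, $i<d$, from Lemma~\ref{lem:separate} for $U_n'$ and $V_n$. By the choice of $U_n'$, there is $y\notin U_n'$ with $c_{n,i}\coloneqq\mu_n\lambda_iy\in E$ for all $i<d$.

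For fixed $n$, the sets $c_{n,i}+\mu_nV_n$ are pairwise disjoint. For $\eta\in d^d$, the element $x\coloneqq\sum_{m<d}c_{m,\eta(m)}$ satisfies
\[
x-c_{n,\eta(n)}\in\mu_n\big(U_{n+1}+(U_{n+1}+U_{n+2}+\dots+U_d)\big)\subseteq\mu_nV_n\qquad(n<d).
\]
So all paths are nonempty. Row $n$ consists of affine images of $V_n$, which does not depend on $d$. This contradicts strongness.
\end{proof}

Fix such a $V$. For the rest of the section, all small models are assumed to define $V$. Closures of definable sets are now uniformly definable.

\subsection{Infinite definable sets are somewhere dense}
\begin{thm}\label{thm:dense}
Every infinite definable subset of $\K$ is somewhere dense. An indiscernible sequence $(D_i)_{i<\omega}$ of definable subsets of $\K$ has infinite intersection if and only if the $D_i$ are dense in a common nonempty open set.
\end{thm}
\begin{proof}
Let $S$ stand for either $I$ or $J$, and let $X$ be nonempty and $M$-definable. We claim that $X$ is somewhere dense if the following conditions hold.
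\begin{enumerate}
\item[(a)] For every $N\succeq M$, each definable superset of $S_N$ is somewhere dense.
\item[(b)] If $M\preceq N_0\preceq\dots\preceq N_{t}$ and $\varepsilon_j\in S_{N_j}\cap N_{j+1}$ for $j<t$, then the set of all subsums of $\varepsilon_0,\dots,\varepsilon_{t-1}$ has a translate contained in $X$.
\end{enumerate}
Suppose that $X$ is nowhere dense, and fix $w$. We build rows of $w$ pairwise disjoint definable open sets $B_{\alpha,i}$, and elements $\varepsilon_{\alpha,i}$, such that $\sum_\alpha\varepsilon_{\alpha,\eta(\alpha)}$ lies on the path $\eta$. Each $\varepsilon_{\alpha,i}$ is chosen in $S_N$, for a model $N$ containing all earlier data.

Let $\Sigma$ be the finite set of these sums for the rows built so far. By (b), there is $x$ with $x+\Sigma\subseteq X$. Put $V_0=V$. Given $V_i$, use (a) to choose $\varepsilon_{\alpha,i}\in S_N$ outside the nowhere dense definable set $\cl(X)-x-\Sigma$. Then choose a multiple $V_{i+1}\subseteq V_i$ of $V$ so small that $x+\Sigma+\varepsilon_{\alpha,i}$ misses $\cl(X+V_{i+1})$. The sets
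\[
B_{\alpha,i}\coloneqq\big((X+V_i)\setminus\cl(X+V_{i+1})\big)-x\qquad(i<w)
\]
are open, pairwise disjoint, and uniformly definable. Since $\varepsilon_{\alpha,i}\in P_N\subseteq V_i$, we have $\Sigma+\varepsilon_{\alpha,i}\subseteq B_{\alpha,i}$. Adding $\varepsilon_{\alpha,i}\in P_N$ to an element of $\Sigma$ also preserves its membership in the earlier open sets. We obtain \TP, which proves the claim.

Apply the claim first with $S=I$ and $X=Z\ominus Z$, where $Z$ is infinite and $M$-definable. Condition (a) holds because every $U_Y$ is somewhere dense, and (b) holds by Proposition~\ref{prop:group}(3). Thus every set $Z\ominus Z$ is somewhere dense, which is (a) for $S=J$. Condition (b) holds for $S=J$ and any infinite $X$: starting from $X_0=X$, the sets $X_{j+1}\coloneqq X_j\cap(X_j-\varepsilon_j)$ are all infinite. This proves the first assertion.

If $\bigcap_i D_i$ is infinite, then each finite intersection is dense in an affine image of $V$. By compactness, all the $D_i$ are dense in one affine image of $V$. Conversely, suppose that they are all dense in an affine image $W$ of $V$. Density in $W$ is a first-order condition, so we may assume that $(D_i)$ is indiscernible over a model $M$ defining $W$. Since $\tau$ is Hausdorff and nondiscrete, each $D_i$ is $M$-spread over $W$. Now use Theorem~\ref{thm:dividing} and saturation.
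\end{proof}

\subsection{A definable V-topology}
Put $R_M\coloneqq\bigcup_{\lambda\in M^\times}\lambda V$. By Theorem~\ref{thm:bounded} and elementarity, the union is directed, $R_M$ is a ring containing $M$, and $P_M=\bigcap_{\lambda\in M^\times}\lambda V$ is a nonzero proper ideal of $R_M$. By the proof of Proposition~\ref{prop:field}, $1+P_M\subseteq R_M^\times$.

The next lemma adapts an argument of Simon for NIP rings; see~\cite[Proposition~2.1]{dEH21}.

\begin{lemma}\label{lem:primes}
There are only finitely many minimal primes of $R_M$ over $P_M$.
\end{lemma}
\begin{proof}
Suppose that $\fp_1,\dots,\fp_d$ are pairwise incomparable primes. By prime avoidance, choose $a_i\in\fp_i\setminus\bigcup_{j\neq i}\fp_j$, and put $e_i\coloneqq\prod_{j\neq i}a_j\notin\fp_i$. Take distinct $\lambda_1,\dots,\lambda_d\in M$. The finitely many elements $x_\eta\coloneqq\sum_j\lambda_{\eta(j)}e_j$ satisfy $x_\eta\in\lambda_{\eta(i)}e_i+a_iR_M$. So there is $\mu\in M^\times$ with $x_\eta\in\lambda_{\eta(i)}e_i+\mu a_iV$ for all $\eta$ and $i$. For fixed $i$, the sets $\lambda_ke_i+\mu a_iV$ lie in distinct cosets of $\fp_i$. By \NTP, this bounds $d$.
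\end{proof}

Let $\cV_M$ be the set of valuation rings $\cO$ of $\K$ with $R_M\subseteq\cO$ and $P_M\subseteq\fm_\cO$. The overrings of a valuation ring form a chain, and $\cV_M$ is closed under unions of chains. So each member of $\cV_M$ is contained in a maximal member.

\begin{fact}[{\cite[Theorem~3.1.1, Lemma~3.2.6, and Theorem~3.2.7]{EP05}}]\label{fact:valuations}
Every prime ideal $\fp$ of a subring $R\subseteq\K$ equals $R\cap\fm_\cO$ for some valuation ring $\cO\supseteq R$. If $\cO_1,\dots,\cO_r$ are pairwise incomparable valuation rings of $\K$ with intersection $S$, then $S$ has exactly $r$ maximal ideals, and the $\cO_i$ are its localizations at them.
\end{fact}

\begin{proposition}\label{prop:finite}
For some $M$, the set $\cV_M$ has only finitely many maximal members.
\end{proposition}
\begin{proof}
Suppose not. We first find, for each $M$, an element $t\in\K$ such that for all $a,b\in R_M$,
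\begin{equation}\label{eq:pair}
\text{if some power of $a+tb$ lies in $P_M$, then some power of $a$ lies in $P_M$ and $b\notin M^\times$.}
\end{equation}
Let $\fp_1,\dots,\fp_r$ be the minimal primes over $P_M$. By Fact~\ref{fact:valuations} and minimality, there are maximal members $\cO_i$ of $\cV_M$ whose maximal ideals $\fm_i$ satisfy $\fm_i\cap R_M=\fp_i$. Let $\cO'$ be a further maximal member, with maximal ideal $\fm'$. By Fact~\ref{fact:valuations} and the Chinese remainder theorem, there is $e\in\fm_1\cap\dots\cap\fm_r\cap(1+\fm')$. Put $t=e/(1-e)$, so that $t\in\fm_i$ for all $i$ and $t^{-1}\in\fm'$. If a power of $a+tb$ lies in $P_M$, then $a+tb$ lies in $\fm'$ and in each $\fm_i$. Hence $a\in\bigcap_i\fp_i=\sqrt{P_M}$ and $b=t^{-1}((a+tb)-a)\in\fm'$. This proves~\eqref{eq:pair}.

Fix $d$. Build a chain $M_0\preceq\dots\preceq M_d$ and elements $t_j\in M_{j+1}$ such that $t_j$ satisfies~\eqref{eq:pair} for $M_j$. Choose $c_j\in M_{j+1}^\times$ with $c_j(V+t_jV)\subseteq V$. For $j<d$ and $\beta$ in the infinite set $V\cap M_0$, let $D_{j,\beta}$ be the set of values of $x_d$ in the solutions of
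\[
x_{i+1}=c_i(x_i+t_ib_i),\quad x_i,b_i\in V\quad(j\leq i<d),\qquad b_j=\beta .
\]
Every path $\bigcap_{j<d}D_{j,\beta_j}$ is nonempty: start from $x_0=0$ and take $b_i=\beta_i$.

Suppose that $D_{j,\beta}$ meets $D_{j,\beta'}$, and subtract the two corresponding solutions. The differences $x_i',b_i'\in R_{M_0}$ satisfy the same linear equations, and $x_d'=0$. If a power of $x'_{i+1}$ lies in $P_{M_{i+1}}$, then so does a power of $x_i'+t_ib_i'$, because $c_i\in M_{i+1}^\times$. Since $P_{M_{i+1}}\subseteq P_{M_i}$, condition~\eqref{eq:pair} shows that a power of $x_i'$ lies in $P_{M_i}$ and that $b'_i\notin M_i^\times$. By downward induction, $\beta-\beta'\notin M_j^\times$, so $\beta=\beta'$.

Thus each row $(D_{j,\beta})_\beta$ consists of pairwise disjoint sets. The formula defining row $j$ depends only on $d-j$. Listing the rows in reverse order and letting $d$ grow, we contradict strongness.
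\end{proof}

\begin{thm}\label{thm:V}
There is a nontrivial valuation ring of $\K$ whose topology is definable and coarser than $\tau$.
\end{thm}
\begin{proof}
Take $M$ as in Proposition~\ref{prop:finite}. Let $\cO_1,\dots,\cO_r$ be the maximal members of $\cV_M$, with maximal ideals $\fm_i$, and put $S=\bigcap_i\cO_i$.

Every nonzero $x\in\bigcap_i\fm_i$ is integral over $R_M$. Indeed, $x^{-1}$ lies in no member of $\cV_M$, so by Fact~\ref{fact:valuations} the set $P_M$ generates the unit ideal of $R_M[x^{-1}]$. This gives an equation $(1-p_0)x^n=p_1x^{n-1}+\dots+p_n$ with $p_i\in P_M$, and $1-p_0$ is a unit of $R_M$.

Choose $N\succeq M$ containing a nonzero $\varepsilon\in P_M$, and let $S'$ be the integral closure of $R_N$ in $\K$. Since $\varepsilon S\subseteq\bigcap_i\fm_i$ and $\varepsilon^{-1}\in R_N$, we have $S\subseteq S'$. The ring $S'$ is not a field, because $R_N$ is not. The localization of $S'$ at any maximal ideal contains a localization of $S$ at a prime, and hence contains some $\cO_i$. These localizations of $S'$ are therefore valuation rings. They are pairwise incomparable, so there are at most $r$ of them.

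Fix a maximal ideal $\fn$ of $S'$ and an element $c\in\fn$ lying in no other maximal ideal. The nontrivial valuation ring $\cO\coloneqq S'_\fn$ satisfies
\[
\cO=\{a/b: a,b\in S',\ 1\in bS'+cS'\}.
\]
The ring $R_N$ is a small union of definable sets, and hence so are $S'$ and $\cO$. By compactness, there is a definable $B\subseteq\cO$, containing $0$, such that $x\in B$ or $x^{-1}\in B$ for each $x\in\K^\times$. Then $\fm_\cO\subseteq B\subseteq\cO$. So the multiples of $B$ form a neighborhood basis at $0$ for the topology of $\cO$. This topology is coarser than $\tau$, since $V\subseteq\cO$.
\end{proof}

\section{Final remarks}
\begin{remark}\label{rem:example}
The canonical topology of an \NTP{} geometric field need not be definable. For each $n$, the theory of algebraically closed fields with $n$ pairwise independent nontrivial valuations is the model companion of the theory of fields with $n$ valuations. Its completions are \NTP, and their algebraic closure is the field-theoretic one~\cite{Jo22}. Let $T$ be the theory of an algebraically closed field with pairwise independent nontrivial valuations $v_1,v_2,\dots$. Each formula mentions only finitely many of them, so $T$ is model complete, \NTP, and geometric.

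By Theorem~\ref{thm:topology}, $\tau$ refines the topology of every $v_i$. If $\tau$ were definable, then some infinite set $X$, definable using only $v_1,\dots,v_n$, would lie in the valuation ring of $v_{n+1}$. Take a model defining $X$, and a new point $x\in X$ in an elementary extension of its reduct to $v_1,\dots,v_n$. Extend the remaining valuations so that $v_{n+1}(x)<0$, and embed the result in a model of $T$. Model completeness of the reduct and of $T$ gives a contradiction.
\end{remark}

\begin{remark}
Two questions are left open. If an \NTP{} geometric theory of fields is not simple, must $\tau$ refine a definable field topology? Must it refine a definable V-topology? The proofs of Theorem~\ref{thm:bounded} and Proposition~\ref{prop:finite} use a different formula in each row, so they give nothing under \NTP{} alone.
\end{remark}

\end{document}
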